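\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\Fat}{\mathcal{G}_{d,\beta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sub}{\textsc{2-Subcoloring}}
\newcommand{\Cut}{\textsc{Two Sets Cut-Uncut}}

\title{Robust Separators and Exact Exponents\\ for the Weak Square-Root Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marin and Watrigant proved that an intersection graph of $n$ similarly sized fat objects in $\R^d$ has a set of $O(n^{1-1/(d+1)})$ vertices whose deletion leaves components of independence number $O(n^{1-1/(d+1)})$. They derived subexponential algorithms for \Sub{} and \Cut, and asked three questions. Can the set be found without the objects? How hard are the two problems on unit disk graphs? How hard is \Cut{} without weights?

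We answer all three. Given only the graph and an integer $r$, we find in polynomial time $O(n/r^{1/d})$ vertices whose deletion leaves components of independence number $O(r)$. This trade-off is optimal. On unit disk graphs, we show that neither problem can be solved in time $2^{O(n^{2/3-\eps})}$ under the Satisfiability Hypothesis, which matches the exponent of the algorithms. Without weights, the previous algorithm for \Cut{} turns out not to be optimal: we solve the problem in time $2^{O(n^{1-1/d})}$, and this exponent is optimal under the same hypothesis.
\end{abstract}

\section{Introduction}

Geometry often makes NP-hard graph problems easier. On planar graphs, small separators give running times of the form $2^{O(\sqrt n)}$, a fact known as the \emph{square-root phenomenon}. De Berg \emph{et al.}~\cite{dB} extended it to a class that contains large cliques. Fix $d\ge2$ and $\beta\ge1$. Let $\Fat$ be the class of intersection graphs of objects in $\R^d$, each of which contains a ball of diameter $1$ and lies in a ball of diameter $\beta$. It includes the \emph{unit ball graphs} of $\R^d$, called \emph{unit disk graphs} when $d=2$. Many classical problems can be solved on $\Fat$ in time $2^{O(n^{1-1/d})}$.

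Marin and Watrigant~\cite{MW} found problems whose exponent is $1-1/(d+1)$ instead, and named this the \emph{weak square-root phenomenon}. Their main theorem gives, in every $G\in\Fat$, a set of $O(n^{1-1/(d+1)})$ vertices whose deletion leaves components of independence number $O(n^{1-1/(d+1)})$. Their construction uses the objects, and their lower bounds cover neither unit disks nor unweighted cuts. These three limitations are the open problems of~\cite{MW}, and we resolve them here.

\paragraph{A separator without geometry.}
An algorithm is \emph{robust} if it receives only the graph, with the promise that it belongs to the class. Our first result is a robust separator theorem with no asymptotic loss.

\begin{theorem}\label{thm:sep}
There is a deterministic polynomial-time algorithm that, given a graph $G$, positive integer vertex weights $w$ and an integer $r\ge1$, returns a set $Z\subseteq V(G)$ such that, if $G\in\Fat$, then
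\begin{itemize}
\item $w(Z)=O\big(w(V(G))/r^{1/d}\big)$, and
\item every component of $G-Z$ has independence number $O(r)$.
\end{itemize}
The hidden constants depend only on $d$ and $\beta$, which the algorithm does not need to know.
\end{theorem}

Unit weights and $r=\lceil n^{1-1/(d+1)}\rceil$ give the bounds of~\cite{MW}. The existence of $Z$ for other values of $r$ also follows from their shifting argument; the new point is that $Z$ can be computed from the graph. We use the objects only to bound an eigenvalue. This idea is due to Spielman and Teng~\cite{ST}, and was recently developed for vertex separators by Spalding-Jamieson~\cite{SpJ}. Here we must pay for the separator in one measure while balancing another.

\paragraph{The two problems.}
\Sub{} asks for a coloring of the vertices with two colors in which no induced three-vertex path is monochromatic. It is NP-complete on unit disk graphs~\cite{MW25}. Given the objects, it can be solved on $\Fat$ in time $2^{O(n^{1-1/(d+1)})}$~\cite{MW}.

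In \Cut~\cite{Ben1,Ben2}, we are given a graph with nonnegative integer edge weights and disjoint terminal sets $S$ and $T$. A cut $(A,B)$ is \emph{feasible} if $S$ lies in one component of $G[A]$ and $T$ lies in one component of $G[B]$. The goal is a feasible cut of minimum weight. In the \emph{unweighted} problem all weights equal $1$. The best bound on $\Fat$, with or without weights, was $2^{O(n^{1-1/(d+1)}\log n)}$~\cite{MW}.

\begin{theorem}\label{thm:alg}
On $n$-vertex graphs of $\Fat$, there are robust deterministic algorithms for
\begin{enumerate}
\item[(a)] \Sub, in time $2^{O(n^{1-1/(d+1)})}$;
\item[(b)] \Cut, in time $2^{O(n^{1-1/(d+1)}\log^{1/(d+1)}n)}$;
\item[(c)] unweighted \Cut, in time $2^{O(n^{1-1/d})}$.
\end{enumerate}
\end{theorem}

Part (c) says that the unweighted problem obeys the ordinary square-root phenomenon. On unit disk graphs, the exponent drops from $n^{2/3}\log n$ to $\sqrt n$. The reason is that an optimal cut can split a clique in only quasi-polynomially many ways. We list them by iterating the exhaustive sampling of Arora, Karger and Karpinski~\cite{AKK}; see also Karpinski and Schudy~\cite{KS} for its use on dense minimization problems.

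\paragraph{Lower bounds.}
The lower bounds of~\cite{dB,MW} assume the Exponential Time Hypothesis (ETH). Recent preprints by OpenAI and Anthropic announce its refutation; see~\cite{MIT} for an account. We therefore state our hardness results as unconditional reductions.

\begin{theorem}\label{thm:red}
Let $d\ge 2$. There are polynomial-time reductions from \textsc{3-SAT} with $M$ clauses to
\begin{enumerate}
\item[(a)] \Sub{} on unit disk graphs with $O(M^{3/2}\log M)$ vertices;
\item[(b)] \Cut{} on unit ball graphs of $\R^d$ with $O(M^{1+1/d}/\log^{1/d}M)$ vertices;
\item[(c)] unweighted \Cut{} on unit ball graphs of $\R^d$ with $O(M^{d/(d-1)})$ vertices.
\end{enumerate}
Each reduction also outputs a geometric representation.
\end{theorem}

The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} is weaker than ETH and is not affected by these preprints. In an equivalent form~\cite{MIT}, it says that for every $\eps>0$, \textsc{3-SAT} has no $2^{O(M^{1-\eps})}$-time algorithm. For $d\ge3$, a reduction to \Sub{} on $O(M^{1+1/d})$ unit balls is given in~\cite{MW}. Together with Theorems~\ref{thm:alg} and~\ref{thm:red}, this determines every exponent.

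\begin{corollary}
Assume SH and let $d\ge2$. On $\Fat$, and already on unit ball graphs of $\R^d$, the infimum of the numbers $c$ for which a $2^{O(n^c)}$-time algorithm exists is $1-1/(d+1)$ for \Sub{} and for \Cut, and $1-1/d$ for unweighted \Cut.
\end{corollary}

\section{Preliminaries}

\paragraph{Notation.}
We write $\alpha(G)$ for the independence number, $N(v)$ for the neighborhood of $v$, and $e(Y)$ for the number of edges inside a vertex set $Y$. Logarithms are in base $2$. Hidden constants may depend on $d$ and $\beta$, and running times omit factors polynomial in the bit length of the weights. We specify a unit ball graph by a multiset of points, two of which are adjacent when their distance is at most $1$.

\paragraph{Greedy partitions.}
As in~\cite{dB}, take a maximal independent set $I$ of $G$ and assign every other vertex to one of its neighbors in $I$. A vertex of $I$ together with the vertices assigned to it is a \emph{class}. Let $H$ be the graph whose nodes are the classes, two being adjacent when an edge of $G$ joins them. If $G\in\Fat$, the following hold.
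\begin{enumerate}
\item[(P1)] There are points $z_K\in\R^d$, one per class $K$, at pairwise distance at least $1$, such that adjacent classes have points at distance at most $6\beta$.
\item[(P2)] A ball of radius $t$ in $H$ has $O((t+1)^d)$ nodes. In particular, $H$ has maximum degree $\Delta=O(1)$.
\item[(P3)] Every class is a union of at most $\kappa=O(1)$ cliques.
\end{enumerate}
Indeed, represent each vertex by the center of its inner ball, and each class by its vertex in $I$. Adjacent vertices are at distance at most $2\beta$, and distinct nonadjacent vertices are at distance at least $1$. This gives (P1), and (P2) follows by comparing volumes. For (P3), cut the ball of radius $2\beta$ around $z_K$ into $O(1)$ cells of diameter less than $1$. Our algorithms compute $H$, but neither the points nor the cliques.

\section{The robust separator theorem}

\subsection{Proof of Theorem~\ref{thm:sep}}

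We use the algorithmic form of Cheeger's inequality.

\begin{lemma}[\cite{SJ,Mih}]\label{lem:cheeger}
Let $J$ be a graph with at least two nodes, positive rational node weights $\mu$, and positive rational edge weights $c$ with $\sum_u c(uv)\le\Delta\mu(v)$ for all $v$. Let $\lambda$ be the minimum, over nonconstant $f\colon V(J)\to\R$, of
\[
\frac{\sum_{uv\in E(J)}c(uv)\,(f(u)-f(v))^2}{\min_{\xi\in\R}\sum_v\mu(v)\,(f(v)-\xi)^2}.
\]
In deterministic polynomial time, one can split $V(J)$ into nonempty sets $X,Y$ such that the edges between them have weight $c(X,Y)\le2\sqrt{\Delta\lambda}\,\min(\mu(X),\mu(Y))$.
\end{lemma}

This is the usual statement after adding loops that raise the weighted degree of each $v$ to $\Delta\mu(v)$. The constant $2$, in place of $\sqrt2$, allows for an approximate eigenvector.

\begin{lemma}\label{lem:split}
Let $U$ be a set of $m\ge2$ classes with positive integer weights $w$. In polynomial time, one can find $Z_U\subseteq U$ with $w(Z_U)=O(w(U)/m^{1/d})$ such that every component of $H[U\setminus Z_U]$ has at most $m/2$ nodes.
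\end{lemma}

\begin{proof}
Put $\mu(K)=w(K)+w(U)/m$, so that $\mu(U)=2w(U)$. Put $c(KL)=\min(\mu(K),\mu(L))$ for each edge $KL$ of $H[U]$.

\begin{claim}
If $U'\subseteq U$ and $|U'|>m/2$, then $H[U']$ has $\lambda=O(m^{-2/d})$.
\end{claim}

\begin{proof}
By (P1), at most $(2\rho+1)^d$ points $z_K$ lie within distance $\rho$ of a given $\xi\in\R^d$. Also, $U'$ has at least two points, at distance at least $1$. Hence $\sum_{K\in U'}\|z_K-\xi\|^2=\Omega(m^{1+2/d})$. Since $\mu(K)\ge w(U)/m$, we get
\[
\min_{\xi\in\R^d}\sum_{K\in U'}\mu(K)\|z_K-\xi\|^2=\Omega\big(w(U)m^{2/d}\big).
\]
On the other hand, $\sum_{KL\in E(H[U'])}c(KL)\|z_K-z_L\|^2\le36\beta^2\Delta\mu(U)=O(w(U))$. Both expressions are sums over the $d$ coordinates. So some coordinate of $K\mapsto z_K$ is nonconstant and has quotient $O(m^{-2/d})$.
\end{proof}

Start with $U'=U$. While $|U'|>m/2$, apply Lemma~\ref{lem:cheeger} to $H[U']$ and name the sides so that $|X|\le|Y|$. Add to $Z_U$ the endpoint of smaller $\mu$-weight of each edge between $X$ and $Y$, and set $U'=Y$.

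This step adds weight at most $c(X,Y)=O(m^{-1/d})\mu(X)$. The successive sets $X$ are disjoint, so $w(Z_U)=O(m^{-1/d})\mu(U)$. Each component of $H[U\setminus Z_U]$ lies in one of the sets $X$ or in the final $U'$, and these have at most $m/2$ nodes.
\end{proof}

We now recurse, as for $r$-divisions of planar graphs~\cite{Fre}. Give each class the total weight of its vertices, and start with $U=V(H)$. If $|U|\le r$, stop. Otherwise delete $Z_U$ and recurse on the components of $H[U\setminus Z_U]$. Let $Z$ be the union of the deleted classes.

Every component of $G-Z$ is a union of at most $r$ classes, so its independence number is at most $\kappa r$. Charge the weight of $Z_U$ to the classes of $U$, so that $K$ pays $O(w(K)/|U|^{1/d})$. The sets that charge $K$ have more than $r$ nodes, and each is at most half as large as the previous one. Thus $K$ pays $O(w(K)/r^{1/d})$ in total. This proves Theorem~\ref{thm:sep}.\qed

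\subsection{Optimality}

\begin{observation}
Let $G$ be the grid $\{1,\dots,p\}^d$, with $n=p^d$ and $p\ge8d(2r)^{1/d}$. If every component of $G-Z$ has independence number at most $r$, then $|Z|=\Omega(n/r^{1/d})$.
\end{observation}

\begin{proof}
A component $C$ is bipartite, so $|C|\le2r$. By the Loomis--Whitney inequality, at least $|C|^{1-1/d}\ge|C|(2r)^{-1/d}$ edges of $\Z^d$ leave $C$. They end in $Z$ or outside the grid. Hence $(n-|Z|)(2r)^{-1/d}\le2d|Z|+2dp^{d-1}$, and the last term is at most $n(2r)^{-1/d}/4$.
\end{proof}

The assumption of similar sizes is needed too. Take $n/2$ copies of a large disk that contains $n/2$ disjoint small disks. Deleting fewer than $n/4$ vertices leaves a connected graph with $\alpha>n/4$.

\section{Applications}

\subsection{2-Subcoloring}

Suppose we are given a set $Z$ with $|Z|\le k$ such that every component of $G-Z$ has independence number at most $k$. Then \Sub{} can be solved in time $2^{O(k)}n^{O(1)}$~\cite[Section~4.1]{MW}. Theorem~\ref{thm:sep} supplies such a set with $k=O(n^{1-1/(d+1)})$, which proves Theorem~\ref{thm:alg}(a).

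\subsection{Two Sets Cut-Uncut}

The problem is trivial unless $S$ and $T$ are nonempty and lie in one component of $G$, so assume that they are nonempty and that $G$ is connected. We may also assume that the weights are positive, by replacing each weight $x$ with $n^2x+1$ if necessary.

Call a cut $(A,B)$ a \emph{bond} if $S\subseteq A$, $T\subseteq B$, and both $G[A]$ and $G[B]$ are connected. Every optimal cut is a bond, since a component without terminals could otherwise be moved to the other side at a profit~\cite{Ben2}. The next lemma is a variant of the bound on minimal Steiner trees in~\cite{dB}.

\begin{lemma}\label{lem:skel}
Every bond has a \emph{skeleton}: a set $X$ with $O(1)$ vertices in each class, such that every cut that agrees with the bond on $X\cup S\cup T$ is feasible.
\end{lemma}

\begin{proof}
Partition each class into at most $\kappa$ cliques. Select a vertex of $A$ in each clique that meets $A$. For each pair of cliques joined by an edge of $G[A]$, select both ends of one such edge. By (P2) and (P3), we select $O(1)$ vertices per class. The selected set is connected and dominates $A$, so it connects $S$. Do the same for $B$.
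\end{proof}

Both of our algorithms first list the possible traces of a solution on some parts of the graph, and then combine them. As in~\cite{dB}, the second step uses the rank-based approach.

\begin{lemma}\label{lem:dp}
Let $Q_1,\dots,Q_m$ be a partition of $V(G)$, and let $\mathcal F_i$ be a given nonempty family of subsets of $Q_i$. Put $\gamma_i=\alpha(G[Q_i])+\log|\mathcal F_i|$. Call $Q_j$ \emph{active at time $i$} if $j=i$, or if $j<i$ and $Q_j$ has a neighbor in $Q_i\cup\dots\cup Q_m$. Suppose that at each time the active parts satisfy $\sum\gamma_j\le W$. Then a lightest bond with $A\cap Q_i\in\mathcal F_i$ for all $i$ can be found, if one exists, in time $2^{O(W)}n^{O(1)}$.
\end{lemma}

\begin{proof}
We use the following theorem of Bodlaender \emph{et al.}~\cite{BCKN}. Given a family $\mathcal A$ of weighted partitions of a set $U$, one can compute in time $|\mathcal A|2^{O(|U|)}$ a subfamily of size at most $2^{|U|}$ that preserves, for every partition $q$ of $U$, the minimum weight of a member whose join with $q$ is $\{U\}$.

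Discard the traces that misplace a terminal, and fix $s_0\in S$ and $t_0\in T$. A cut is then a bond exactly when the graph $G^*$ on $V(G)$, formed by the uncut edges and an extra edge $s_0t_0$, is connected. Taking this extra edge into account adds at most one active part at any time, so it at most doubles $W$.

A partial solution at time $i$ chooses traces on $Q_1,\dots,Q_i$. Its \emph{state} is the list of its traces on the active parts; there are $2^{O(W)}$ states. The \emph{pieces} of a state are the components of $G[A\cap Q_j]$ and $G[B\cap Q_j]$ for active $Q_j$; there are $O(W)$ pieces. If a component of the partial graph $G^*$ contains no piece, the partial solution cannot be completed, and we discard it. Otherwise its components define a partition of the pieces.

Fix a state and a choice of the remaining traces. The additional weight is then determined. The edges of $G^*$ incident with the remaining parts define a partition $q$ of the pieces. The graph $G^*$ is connected exactly when every remaining vertex reaches a piece and the join of the two partitions has one block. So the quoted theorem lets us keep $2^{O(W)}$ partial solutions per state without losing the optimum. We extend these by all members of $\mathcal F_{i+1}$ and repeat. At time $m$ we return the lightest one whose partition has one block.
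\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Apply Theorem~\ref{thm:sep} with unit weights and $r=\lceil(n/\log n)^{d/(d+1)}\rceil$. Both $|Z|$ and $r\log n$ are $O(W)$, where $W=n^{1-1/(d+1)}\log^{1/(d+1)}n$. Try every assignment of the vertices of $Z$ to the two sides that respects the terminals.

Each component $C$ of $G-Z$ consists of at most $r$ classes, so a skeleton has $O(r)$ vertices in $C$. Try each set of that many nonterminal vertices of $C$, and each assignment of sides to them. Compute a minimum cut of $G[Z\cup C]$ subject to these assignments and to the terminals, and put its trace on $C$ in $\mathcal F_C$. Then $|\mathcal F_C|=n^{O(r)}$.

Consider an optimal bond and the guesses that agree with it and its skeleton. Replace its trace on each $C$ by the computed one. The weight does not increase, and the cut stays feasible by Lemma~\ref{lem:skel}. So the new cut is optimal, and hence is a bond. It remains to apply Lemma~\ref{lem:dp}, with $Z$ and its single guessed trace first, followed by the components. Only $Z$ and the current component are ever active, and their total $\gamma$ is $O(W)$.
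\end{proof}

\subsection{The unweighted case}

Now let all weights be $1$. Fix an optimal bond $(A,B)$ and a skeleton $X$ of it. Call a vertex \emph{free} if it is not in $X\cup S\cup T$. Let $\sigma$ equal $+1$ on $A$ and $-1$ on $B$, and put
\[
h(v)=\sum_{u\in N(v)}\sigma(u).
\]
The first lemma says that almost every free vertex follows a clear majority of its neighbors.

\begin{lemma}\label{lem:margin}
Let $R\subseteq V(G)$ satisfy $\alpha(G[R])\le a$, and let $\eta\ge0$. At most $2a(\eta+1)$ free vertices $v\in R$ satisfy $\sigma(v)h(v)\le\eta$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of such vertices in $A$. Moving $Y$ to $B$ keeps the cut feasible, and changes its size by $\sum_{v\in Y}h(v)-2e(Y)$. By optimality, $2e(Y)\le\eta|Y|$. Thus $G[Y]$ has average degree at most $\eta$, and Tur\'an's theorem gives $|Y|\le a(\eta+1)$. The same holds in $B$.
\end{proof}

For a class $K$, let $R_j(K)$ be the union of the classes at distance at most $j$ from $K$ in $H$. Let $t(K)$ be the least positive integer $t$ with $|R_t(K)|<2^t$. Clearly $t(K)\le\log n+1$.

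\begin{lemma}\label{lem:list}
Let $K$ be a class and $t=t(K)$. In time $2^{O(t^{2d+3})}n^{O(1)}$, one can compute a family $\mathcal F_K$ of $2^{O(t^{2d+3})}$ subsets of $K$ that contains $A\cap K$.
\end{lemma}

\begin{proof}
Write $R_j=R_j(K)$. By (P2), (P3) and Lemma~\ref{lem:skel}, we can fix an integer $a=O(t^d)$ that bounds both $\alpha(G[R_t])$ and $|X\cap R_t|$. Put $s=128a^2(t+1)$.

For $j=t,\dots,0$, we build a list $\mathcal L_j$ of functions $R_j\to\{\pm1\}$, one of which differs from $\sigma$ at fewer than $2^j$ vertices. Then $\mathcal L_0$ contains the restriction of $\sigma$ to $R_0=K$, and yields $\mathcal F_K$. For $\mathcal L_t$, any single function will do.

Given $\mathcal L_j$, take each $\tau\in\mathcal L_j$, each integer $0\le\delta<2^t$, and each sequence $u_1,\dots,u_s\in R_j$. A vertex $v\in R_{j-1}$ has $N(v)\subseteq R_j$, so we can compute
\[
\hat h(v)=\sum_{u\in N(v)}\tau(u)-\frac{2\delta}{s}\sum_{i\,:\,u_i\in N(v)}\tau(u_i).
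\]
Define $\tau'$ on $R_{j-1}$ as $+1$ on $S$, as $-1$ on $T$, and as the sign of $\hat h$ elsewhere, with $+1$ in case of a tie. Put in $\mathcal L_{j-1}$ every function that differs from $\tau'$ at no more than $3a$ vertices.

To see that this works, let $\tau$ differ from $\sigma$ on a set $D$ with $|D|<2^j$, and take $\delta=|D|$. We have
\[
h(v)=\sum_{u\in N(v)}\tau(u)-2\sum_{u\in N(v)\cap D}\tau(u).
\]
If $D$ is empty, then $\hat h=h$. Otherwise, draw the $u_i$ independently and uniformly from $D$. Hoeffding's inequality, for $s$ variables in $[-1,1]$, gives
\[
\Pr\big[\,|\hat h(v)-h(v)|>\delta/(4a)\,\big]\le2e^{-s/(128a^2)}<2^{-t}.
\]
Since $|R_{j-1}|<2^t$, some sequence has error at most $\eta=\delta/(4a)$ at every $v\in R_{j-1}$.

For this sequence, a free vertex with $\tau'(v)\ne\sigma(v)$ has $\sigma(v)\hat h(v)\le0$, and so $\sigma(v)h(v)\le\eta$. By Lemma~\ref{lem:margin}, there are at most $\delta/2+2a$ such vertices. The skeleton contributes at most $a$ further errors. Correcting up to $3a$ errors leaves at most $\delta/2<2^{j-1}$, as required.

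Finally, $|\mathcal L_{j-1}|\le2^{t(1+s+3a)}|\mathcal L_j|$. Hence $|\mathcal L_0|=2^{O(t^2s)}=2^{O(t^{2d+3})}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(c)]
Compute all the families $\mathcal F_K$, which takes quasi-polynomial time. Give each class an integer weight $\gamma(K)=O(t(K)^{2d+3})$ that is at least $\kappa+\log|\mathcal F_K|$.

\begin{claim}
Every set $U$ of $m$ classes has $\gamma(U)=O(n^{1/4}m^{3/4})$.
\end{claim}

\begin{proof}
For $t\ge0$, property (P2) gives $\sum_K|R_t(K)|=O(n(t+1)^d)$. A class with $t(K)=t+1$ has $|R_t(K)|\ge2^t$, so there are $O(n(t+1)^d2^{-t})$ such classes. Summing over $t$ gives $\sum_K\gamma(K)^4=O(n)$. The claim follows from H\"older's inequality.
\end{proof}

Order the classes recursively, starting from $U=V(H)$. If $|U|=1$, list its class. Otherwise apply Lemma~\ref{lem:split} with the weights $\gamma$. List $Z_U$ first, and then the components of $H[U\setminus Z_U]$ one after another, each ordered recursively.

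Each set $U$ of the recursion is an interval of this order, and all its outside neighbors come before it. So when $K$ is the current class, every other active class belongs to $Z_U$ for some $U\ni K$. These sets $U$ are nested, and their sizes at least halve at each level. Since $3/4-1/d>0$, the active classes have total weight
\[
O(n^{1/4})+\sum_{i\ge0}O\big(n^{1/4}(n/2^i)^{3/4-1/d}\big)=O(n^{1-1/d}).
\]
Lemma~\ref{lem:dp} now finds a bond that is no heavier than $(A,B)$.
\end{proof}

\section{Matching lower bounds}

\subsection{Overview}

To reach the exponent $2/3$ in the plane, about $\sqrt M$ truth values must pass through a typical region of constant area. Marin and Watrigant~\cite{MW25,MW} carry such a bundle along a sequence of cliques joined by matchings, and test a clause with a three-vertex path. We keep both devices. In~\cite{MW}, the bundles also branch, which is done with polygons or with a third dimension.

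Our bundles never branch or turn. Instead, two straight bundles cross through a gadget in which the matching is replaced by its complement. The wires of a bundle are drawn at exponentially decreasing distances from its axis, and only the outermost wire can be read. A bundle therefore behaves like a stack, and we route the formula with logarithmically many stack operations per literal. A similar logarithm appears in stack layouts of subdivisions~\cite{DW}.

For \Cut{} the geometry is much simpler, because the edge weights can carry the truth values.

\subsection{Lower bound for 2-Subcoloring}

A \emph{wiring} is a list of \emph{wires}, which are horizontal or vertical segments of positive length with endpoints in $\Z^2$. Wires may overlap. The \emph{top} horizontal wire at a point is the first horizontal wire of the list that contains the point, and similarly for vertical wires. Some points of $\Z^2$ are marked as constraints of two kinds.
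\begin{itemize}
\item A \emph{junction} lies on a horizontal wire and on a vertical wire. It requires the two top wires to have the same value.
\item A \emph{test} lies on exactly three horizontal wires, and is the right endpoint of each. It requires that they do not all have the same value.
\end{itemize}
The wiring is \emph{satisfiable} if the wires can be given values in $\{0,1\}$ that meet all the constraints. Theorem~\ref{thm:red}(a) follows from the next two lemmas.

\begin{lemma}\label{lem:route}
A 3-CNF formula with $M$ clauses can be turned in polynomial time into an equisatisfiable wiring of total length $O(M^{3/2}\log M)$.
\end{lemma}

\begin{proof}
Apply the standard linear-size reduction to \textsc{Not-All-Equal-3-SAT}. Then replace each variable by a chain of copies $x_0,x_1,\dots$, with clauses $(x_k,x_{k+1},x_{k+1})$ that force $x_k\ne x_{k+1}$. Give each positive occurrence its own even copy, and each negative occurrence its own odd copy. The result has size $O(M)$, has no negations, and uses each variable at most four times.

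Take $L=2^h=\Theta(\sqrt M)$ with $h\ge2$, and call the elements of $\{0,\dots,L-1\}^2$ \emph{positions}. Split each row of positions into groups of four consecutive ones. For $L$ large enough, we can give distinct groups to the variables and distinct groups to the clauses. Each occurrence is a \emph{token}. It starts at its own position in the group of its variable, and must reach its own position among the first three in the group of its clause.

We use the theorem of Bene\v{s}~\cite{Benes}. If $g_1,\dots,g_k$ is a basis of $\mathbb F_2^k$, then every permutation of $\mathbb F_2^k$ is a product of $2k-1$ stages, computable in polynomial time. Each stage swaps some of the pairs $\{x,x+g\}$ and fixes everything else, where $g$ runs through $g_1,\dots,g_k,\dots,g_1$.

Identify positions with $\mathbb F_2^{2h}$ by their binary expansions, and use the basis vectors $(2^s-1,0)$ and $(0,2^s-1)$ for $1\le s\le h$. There are $\theta=4h-1$ stages. Adding $2^s-1$ bitwise reflects each aligned block of $2^s$ integers. So the pairs swapped by a stage in one row or column span nested or disjoint intervals.

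Put $P=\theta+2$, and create the following wires.
\begin{enumerate}
\item A variable whose group starts at $(i,j)$ gets a wire from $(Pi,Pj)$ to $(P(i+3),Pj)$.
\item Let a token be at $(i_t,j_t)$ after $t$ stages, and put $c_t=(Pi_t+t,Pj_t+t)$. For $1\le t\le\theta$, join $c_{t-1}$ to $c_t$ by a vertical wire followed by a horizontal wire.
\item If the group of the token's clause starts at $(i,j)$, add a vertical wire from $c_\theta$ to $c_\theta+(0,1)$. Continue with a horizontal wire to $(P(i+3)+\theta,Pj+\theta+1)$, and mark that point as a test.
\end{enumerate}
Mark both ends of every vertical wire as junctions, and list the wires by nondecreasing length.

We check that the intended wires are on top. Each line contains only variable wires, only wires of a single stage, or only wires from item 3. Variable wires are pairwise disjoint, and so are the vertical wires from item 3. The three horizontal wires of a clause are nested, have distinct left ends, and avoid those of other clauses.

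On a line used by stage $t$, a token that does not move along the line gives an interval $[Pi+t-1,Pi+t]$. A swapped pair $i<i'$ gives $[Pi+t-1,Pi'+t]$ and $[Pi+t,Pi'+t-1]$. These intervals have distinct endpoints and are nested or disjoint. So each is the unique shortest one containing either of its endpoints.

Thus the junctions force exactly that all the wires of a token have the value of its variable. The tests then express the clauses. Each basis vector is used at most twice, so the wires of a token have total length $O(\theta+P\sum_{s\le h}2^s)=O(L\log L)$. There are $O(M)$ tokens.
\end{proof}

\begin{lemma}\label{lem:disks}
Given a wiring of total length $\Lambda$, one can compute in polynomial time $O(\Lambda)$ rational points in the plane whose unit disk graph has a $2$-subcoloring if and only if the wiring is satisfiable.
\end{lemma}

\begin{proof}
Append to the list two copies of each wire, called its \emph{guards}. This does not change the top wires, and guards take no part in tests. Identify each wire with its index $w\ge1$ in the list, and put $\eps_w=1000^{-w}$.

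\paragraph{Wires.}
Let $w$ be a horizontal wire from $(i,j)$ to $(i',j)$, with $i<i'$. For each integer $k$ with $8i-1\le k\le8i'$, it occupies the \emph{site} $(k+\frac12,8j)$, of \emph{index} $k$. There it has a vertex at
\[
\big(k+\tfrac12+a\eps_w^2,\ 8j+b\eps_w\big)
\]
for each \emph{type} $(a,b)$ in the following table.
\[
\begin{array}{c|cccccc}
k\bmod8&0&1,2&3&4&5,6&7\\\hline
(a,b)&(-3,2)&(\pm6,4)&(3,2)&(-3,-2)&(\pm6,-4)&(3,-2)
\end{array}
\]
Vertical wires are drawn in the same way, with the two coordinates exchanged.

Every vertex is within $0.005$ of its site, so the vertices at a site form a clique. A horizontal site and a vertical site are at distance $1/\sqrt2$ if they are among the four sites around a point of $8\Z^2$, and are then completely joined. Otherwise they are at distance at least $\sqrt{5/2}$. All other edges between sites cross a \emph{step}, that is, they join sites of indices $k$ and $k+1$ on one line. Call the step \emph{short} if $k\equiv3\pmod4$, and \emph{long} otherwise.

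\begin{claim}\label{cl:adj}
Across a short step, two vertices are adjacent exactly when they belong to different wires. Across a long step, vertices of different wires are nonadjacent, and the following pairs of types, from left to right, are adjacent within a wire:
\[
(-3,2)\to(-6,4),\qquad(\pm6,4)\to\text{the same type},\qquad(6,4)\to(-6,4),\qquad(6,4)\to(3,2).
\]
The same holds with every $b$ negated.
\end{claim}

\begin{proof}
Let $u$ belong to $w$ and have type $(a,b)$. Let $v$, at the next site, belong to $w'$ and have type $(a',b')$. Then $\|u-v\|^2-1=2x+x^2+y^2$, where $x=a'\eps_{w'}^2-a\eps_w^2$ and $y=b'\eps_{w'}-b\eps_w$. After division by $\max(\eps_w,\eps_{w'})^2$, this is within $0.1$ of
\[
b^2-2a\ \text{ if }w<w',\qquad b'^2+2a'\ \text{ if }w>w',\qquad(b'-b)^2+2(a'-a)\ \text{ if }w=w'.
\]
At a short step, these values are $-2$, $-2$ and $4$. At a long step, the first two lie in $\{4,10,28\}$. The third equals $-2$, $-24$ and $-2$ for the listed pairs of distinct types. Two vertices of one wire with the same type are at distance exactly $1$.
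\end{proof}

\paragraph{Junctions.}
Translate the picture so that the junction, scaled by $8$, is the origin. Let $w$ and $w'$ be its top wires. Let $v$ be the vertex of $w$ at the site $(\frac12,0)$, and $v'$ the vertex of $w'$ at the site $(0,\frac12)$. The unit circles around $v$ and $v'$ cross within $0.02$ of $(z,z)$, where $z=(1+\sqrt7)/4\approx0.911$. Add a rational point $u$ within $0.02$ of $(z,z)$ such that
\[
1-\eps_w\le\|u-v\|^2\le1\qquad\text{and}\qquad1-\eps_{w'}\le\|u-v'\|^2\le1.
\]
Polynomially many bits suffice for this.

The only neighbors of $u$ on the wires are $v$ and $v'$. Indeed, every other site is at distance more than $1.08$ from $(z,z)$. If $v''$ is another vertex at $(\frac12,0)$, its wire comes after $w$. The vector $u-v$ has first coordinate in $(0,1)$ and second coordinate above $0.88$, so
\[
\|u-v''\|^2\ge\|u-v\|^2+2\langle u-v,v-v''\rangle\ge1-\eps_w+2\big(0.88\cdot1.99\,\eps_w-3\eps_w^2\big)>1.
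\]
The site $(0,\frac12)$ is symmetric.

\paragraph{Tests.}
Translate the scaled test to the origin, and let $w_1<w_2<w_3$ be its wires. Extend each $w_r$, but not its guards, by one vertex $p_r$ of type $(-6,4)$ at the site $(\frac32,0)$. Add
\[
q_1=p_1+(\tfrac45,\tfrac35),\qquad q_2=p_2+(1,0),\qquad q_3=p_3+(\tfrac45,-\tfrac35).
\]
Then $q_1q_2q_3$ is an induced path, since the three distances are about $0.63$, $0.63$ and $1.2$.

Moreover, $q_r$ is adjacent to $p_s$ exactly when $r=s$. For $r=2$ this is Claim~\ref{cl:adj}. For $r\in\{1,3\}$ and $s\ne r$, the vector $p_r-p_s$ has positive inner product with the unit vector $q_r-p_r$, so $\|q_r-p_s\|>1$. All other vertices are at distance more than $1.3$ from $q_1$, $q_2$ and $q_3$. This completes the construction, which has $O(\Lambda)$ vertices.

\paragraph{From an assignment to a subcoloring.}
Let $x_w$ be a satisfying assignment, and give the guards arbitrary values. Color the vertices of $w$ at index $k$ with $x_w+k\bmod2$. Give each junction vertex the color opposite to that of its two neighbors, which agree. Give $q_r$ the color $x_{w_r}$.

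Group the vertices as follows. The sites around a point of $8\Z^2$ form a group, and so do the two sites of any other short step. Every remaining site, every junction vertex and every path $q_1q_2q_3$ is a group. By the above, all edges between groups are bichromatic. In a group made of sites, the only nonadjacent pairs belong to one wire across a short step. They are bichromatic, so each color class of the group is a clique. Finally, no path $q_1q_2q_3$ is monochromatic. Hence we have a $2$-subcoloring.

\paragraph{From a subcoloring to an assignment.}
Fix a $2$-subcoloring. Every step crossed by a wire is crossed by two other wires: the original and its guards travel together, and the last step of a test is crossed by its three wires.

\begin{claim}\label{cl:force}
Let $u$ and $v$ belong to one wire and lie on opposite sides of a step. If the step is short, or if $uv$ is an edge, then $u$ and $v$ have different colors.
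\end{claim}

\begin{proof}
Suppose both have color $0$. Take vertices $u'$ and $v'$ of a second wire, at the sites of $u$ and $v$ respectively, adjacent if the step is long. Take a vertex $u''$ of a third wire at the site of $u$.

At a long step, each of $u',v',u''$ is adjacent to exactly one end of the edge $uv$, so it has color $1$. But $u''u'v'$ is an induced path. At a short step, each of them is a common neighbor of the nonadjacent vertices $u$ and $v$, so it again has color $1$. But then $u'u''v'$ is an induced path.
\end{proof}

The pairs in Claim~\ref{cl:force} connect all the vertices of a wire, by the list in Claim~\ref{cl:adj}. So each wire $w$ has a value $x_w$ such that its vertices at index $k$ have color $x_w+k\bmod2$.

Consider a junction, with $u,v,v'$ as above. A guard of the top horizontal wire has vertices of both colors at the sites $(\pm\frac12,0)$. Both are adjacent to $v$ and not to $u$. Hence $u$ and $v$ have different colors, and by symmetry so do $u$ and $v'$. Since $v$ and $v'$ have even indices, the two top wires have the same value.

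Finally, if the three wires of a test had the same value, the triangle $p_1p_2p_3$ would be monochromatic. Each $q_r$ would then have the other color, and the induced path $q_1q_2q_3$ would be monochromatic. So all constraints are met.
\end{proof}

\subsection{Lower bounds for Two Sets Cut-Uncut}

In this subsection all balls are centered at points of $\Z^d$. Two are adjacent when their centers are equal or are neighbors in the grid.

\begin{proof}[Proof of Theorem~\ref{thm:red}(b)]
Let the formula have $M\ge2$ clauses and $\nu$ variables, all of which occur. Split the clauses into $g=\lceil M/b\rceil$ groups of at most $b=\lceil(\log M)/(6d)\rceil$ clauses. The variables of a group have at most $2^{3b}\le8M^{1/(2d)}$ assignments. Put $p=\lceil g^{1/d}\rceil$, and index the groups by distinct points $q\in\{1,\dots,p\}^d$.

The \emph{backbone} is the set of points $x\in\{0,\dots,4p\}^d$ for which $4$ divides $x_1$ or $x_2=\dots=x_d=0$. It is connected and has diameter $O(p)$. Let $e_1$ be the first unit vector. We create the following vertices, and some auxiliary arcs that run along edges of the graph.
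\begin{enumerate}
\item Each backbone point gets a terminal of $S$ and a terminal of $T$.
\item Each literal $\ell$ gets a vertex $z_\ell$ at the origin.
\item Each group $q$ gets a terminal $s_q\in S$ at $4q+2e_1$. It also gets a vertex $y_{q,\tau}$ at $4q+e_1$ for each assignment $\tau$ of its variables that satisfies its clauses.
\item For each group $q$ and each literal $\ell$ of one of its variables, add a directed path of new vertices that follows a shortest backbone path from $4q$ to the origin, and ends in $z_\ell$. Add an arc from $y_{q,\tau}$ to its first vertex whenever $\tau$ makes $\ell$ true.
\end{enumerate}
The number of vertices is $O(p^d+gM^{1/(2d)}+Mp)=O(M^{1+1/d}/\log^{1/d}M)$.

Every nonterminal $v$ has neighbors $s(v)\in S$ and $t(v)\in T$ on the backbone. The neighbors of $s_q$ are exactly the vertices $y_{q,\tau}$. So a cut with $S\subseteq A$ and $T\subseteq B$ is feasible exactly when each group has some $y_{q,\tau}$ in $A$.

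Start with all weights zero. For each arc $(u,v)$, add $\nu$ to the weights of the three edges $uv$, $u\,t(u)$ and $v\,s(v)$. These additions contribute $3\nu$ to the cut if $u\in A$ and $v\in B$, and $\nu$ in the other three cases. Also add $1$ to each edge $z_\ell\,t(z_\ell)$. If there are $m$ arcs, then a cut has weight at most $\nu m+\nu$ exactly when no arc leaves $A$ and at most $\nu$ vertices $z_\ell$ lie in $A$.

Given such a feasible cut, choose $y_{q,\tau_q}\in A$ for each $q$. Then $z_\ell\in A$ for every literal $\ell$ made true by some $\tau_q$. Each variable contributes at least one such literal, and hence exactly one. So the $\tau_q$ are consistent, and together they satisfy the formula. Conversely, given a satisfying assignment with restrictions $\tau_q$, let $A$ consist of $S$ and all the vertices reachable by arcs from the $y_{q,\tau_q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}(c)]
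De Berg \emph{et al.}~\cite{dB} reduce \textsc{3-SAT} in polynomial time to \textsc{Steiner Tree} on an induced subgraph $G_0$ of $\Z^d$ with $O(M^{d/(d-1)})$ vertices. The task is to find the least size $k$ of a connected vertex set containing a given nonempty set $S$. We may assume that $G_0$ is connected.

Scale $G_0$ by $2$ and add the midpoints of its edges. The resulting points induce the subdivision $G_1$ of $G_0$. Add terminals of $T$ so that every grid point in $G_1$ or adjacent to it holds exactly two vertices. The set $T$ is connected, and every vertex of $G_1$ has degree $4d+1$. So a cut with $A\subseteq V(G_1)$ has size $(4d+1)|A|-2e(A)$.

In an optimal cut, $G_1[A]$ is connected. It is also acyclic, since removing from $A$ a midpoint on a cycle would reduce the size by $4d-3$. The size is therefore $(4d-1)|A|+2$. A smallest connected superset of $S$ in $G_1$ has $2k-1$ vertices and induces a tree. Hence the optimum is $(4d-1)(2k-1)+2$, which determines $k$.
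\end{proof}

\section{Conclusion and further directions}

The separator behind the weak square-root phenomenon can be computed from the graph alone, with the optimal trade-off. Under SH, the phenomenon occurs for both problems already on unit disks, and it disappears for \Cut{} when the weights are removed.

Our lower bounds determine the exponents, but SH says nothing about logarithmic factors. For \Cut, with or without weights, composing Theorem~\ref{thm:red} with Theorem~\ref{thm:alg} solves \textsc{3-SAT} in time $2^{O(M)}$. So replacing $O$ by $o$ in Theorem~\ref{thm:alg}(b) or (c) would itself refute ETH. For \Sub{} on unit disks, our reduction falls short of such an exact match by a logarithm.

\begin{problem}
Can the factor $\log M$ be removed from Theorem~\ref{thm:red}(a)?
\end{problem}

\begin{problem}
Do the recently announced algorithms for \textsc{3-SAT} lead to a $2^{o(n^{1-1/(d+1)})}$-time algorithm for \Sub{} on $\Fat$?
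\end{problem}

Finally, Theorem~\ref{thm:sep} fails for disks of arbitrary radii, so the following question needs a different approach.

\begin{problem}
Can \Sub{} be solved on disk graphs in time $2^{O(n^{c})}$ for some $c<1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKK} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.} 58, 1999.

\bibitem{Benes} V. E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{Ben1} M. Bentert, P. G. Drange, F. V. Fomin, P. A. Golovach and T. Korhonen. Two-sets cut-uncut on planar graphs. arXiv:2305.01314, 2023.

\bibitem{Ben2} M. Bentert, F. V. Fomin, F. Hauser and S. Saurabh. The parameterized complexity landscape of Two-Sets Cut-Uncut. arXiv:2408.13543, 2024.

\bibitem{dB} M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx and T. C. van der Zanden. A framework for Exponential-Time-Hypothesis-tight algorithms and lower bounds in geometric intersection graphs. \emph{SIAM J. Comput.} 49, 2020. arXiv:1803.10633.

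\bibitem{BCKN} H. L. Bodlaender, M. Cygan, S. Kratsch and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.

\bibitem{DW} V. Dujmovi\'c and D. R. Wood. Stacks, queues and tracks: layouts of graph subdivisions. \emph{Discrete Math. Theor. Comput. Sci.} 7, 2005.

\bibitem{Fre} G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.

\bibitem{KS} M. Karpinski and W. Schudy. Linear time approximation schemes for the Gale--Berlekamp game and related minimization problems. \emph{STOC}, 2009.

\bibitem{MW25} M. Marin and R. Watrigant. Subcoloring of (unit) disk graphs. arXiv:2506.19452, 2025.

\bibitem{MW} M. Marin and R. Watrigant. Small independent sets versus small separator in geometric intersection graphs. arXiv:2604.26533, 2026.

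\bibitem{Mih} M. Mihail. Conductance and convergence of Markov chains: a combinatorial treatment of expanders. \emph{FOCS}, 1989.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{SJ} A. Sinclair and M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inf. Comput.} 82, 1989.

\bibitem{SpJ} J. Spalding-Jamieson. Reweighted spectral partitioning works: a simple algorithm for vertex separators in special graph classes. arXiv:2506.01228, 2025.

\bibitem{ST} D. A. Spielman and S.-H. Teng. Spectral partitioning works: planar graphs and finite element meshes. \emph{Linear Algebra Appl.} 421, 2007.

\bibitem{SH} R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory} 23, 1990.

\end{thebibliography}
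\end{document}
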